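\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Sandpiles as a vanishing inertia limit]{Growing sandpiles as the vanishing inertia limit of the Savage--Hutter equations}
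\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the variational model of sandpile growth of Prigozhin and of Aronsson, Evans and Wu from the Savage--Hutter equations of granular avalanches, in the limit of slow pouring. Vacuum is allowed, and no regularity of the limit is assumed. Convergence holds for all entropy solutions in one dimension, and for all finite energy solutions of the viscous system in two. For the inviscid system in any dimension, with well prepared data, it holds if and only if no kinetic energy escapes to infinite speeds. An explicit planar solution shows that bounded energy alone is not enough.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and motivation}

The surface $w$ of a heap of sand fed by a source $f\ge0$ is commonly described by the inclusion
\begin{equation}\label{eq:stat}
f-\partial_t w\in\partial I_K(w),\qquad K=\{\phi : |\nabla\phi|\le k\},
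\end{equation}
where $I_K$ is the indicator function of $K$ and $k$ is the tangent of the angle of repose. This model is due to Prigozhin \cite{Pri} and to Aronsson, Evans and Wu \cite{AEW}. It is rate-independent, and it neglects inertia by assumption. Sand in motion is described by another classical model, the Savage--Hutter equations \cite{SH}, that is, the shallow water system with Coulomb friction. On the time scale of a slow pouring they read
\begin{equation}\label{eq:dyn}
\begin{cases}
\partial_t h+\dv(hu)=f,\\
\eps^2\big(\partial_t(hu)+\Dv(hu\otimes u)\big)-\eps\nu\Delta u+kh\,\partial|u|+h\nabla(h+b)\ni0.
\end{cases}
\end{equation}
Here $h\ge0$ is the thickness of the sand, $u$ its velocity, $b$ the bed, and $\nu\ge0$ a viscosity, which is zero in the original model. We ask whether $h+b$ converges to the solution of \eqref{eq:stat} as $\eps\to0^+$. In other words, does a long succession of small avalanches build the pile predicted by the variational model? To our knowledge this question has remained open, even in one space dimension.

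The related literature falls into two groups. The first derives \eqref{eq:stat} from models without a momentum balance. It has been obtained from the $p$-Laplacian flow as $p\to\infty$ \cite{AEW}, from a stochastic lattice model \cite{ER}, and from nonlocal models \cite{AMRT}. Prigozhin and Zaltzman obtained it from a phenomenological two-layer model, formally in \cite{PZ1} and after time discretization in \cite{PZ2}.

The second group studies hyperbolic systems with friction. For the Savage--Hutter equations we mention existence in one dimension \cite{Gw}, weak--strong uniqueness and decay of the momentum \cite{GSW}, and non-uniqueness of weak solutions in two dimensions \cite{FGS}. For \emph{linear} friction the overdamped limit is the porous medium equation. This was proved by compensated compactness in one dimension \cite{MM}, and by relative entropy when the limit is smooth \cite{LT}. Linear friction dissipates the kinetic energy itself, whereas Coulomb friction only controls the momentum. Moreover, solutions of \eqref{eq:stat} have ridges and free boundaries, and their flux is in general irregular.

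Our starting point is the work of Gidoni and Riva \cite{GR} on finite dimensional mechanical systems; see also \cite{DMS} for plasticity and \cite{MR} for the underlying energetic theory. They showed that dry friction alone produces a quasistatic limit. Friction bounds the length of the trajectories, so Helly's theorem provides a limit. The limit is stable and satisfies an energy inequality. Stability then forces the opposite inequality, which leaves no room for kinetic energy.

We follow this scheme. The step that does not carry over is the stability of the limit, because the pressure $h^2/2$ is nonlinear and $h$ converges only weakly. Our main task is to show that \emph{a layer of sand with little kinetic energy is strongly close to a stable pile} (Proposition~\ref{prop:window}). Without viscosity we obtain this at the level of the energy bounds, using Serre's theory of positive tensors with controlled divergence \cite{Se1,Se2}.

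Our results have three limitations. First, we prove existence of dynamic solutions only in one dimension; in two dimensions the theorem applies to whichever finite energy solutions exist. Second, we do not know whether energy can escape to infinite speeds in the planar inviscid system when the data are well prepared. We rule this out when the limit has a Lipschitz velocity field, as the conical pile does. Third, the bed is nowhere steeper than $k$. On steeper beds \eqref{eq:stat} is replaced by a quasi-variational inequality \cite{BP}, which we do not consider.

\subsubsection*{The physical scaling}
In units adapted to a single avalanche, the thickness and the velocity $v$ solve
\begin{equation}\label{eq:phys}
\begin{cases}
\partial_\tau h+\dv(hv)=\sigma,\\
\partial_\tau(hv)+\Dv(hv\otimes v)+\nabla\frac{h^2}{2}-\nu\Delta v=-h(\nabla b+k\xi),\qquad \xi\in\partial|v|.
\end{cases}
\end{equation}
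We use the isotropic form of the model, and new sand arrives with no horizontal momentum. Slow pouring means $\sigma(\tau)=\eps f(\eps\tau)$, so that $\eps$ is the ratio between the duration of an avalanche and the time needed to build the pile. The substitution
\begin{equation}\label{eq:scaling}
t=\eps\tau,\qquad u=v/\eps
\end{equation}
turns \eqref{eq:phys} into \eqref{eq:dyn}. We shall use both time scales.

\subsubsection*{Summary}
Section~\ref{sec:setting} contains the definitions and the main theorem. Section~\ref{sec:dyn} deals with existence and bounds for \eqref{eq:dyn}, and Section~\ref{sec:stab} with the stability of slowly moving layers. In Section~\ref{sec:energetic} we characterize solutions of \eqref{eq:stat} by energy inequalities, and in Section~\ref{sec:limit} we pass to the limit. Section~\ref{sec:examples} treats the final deposit of an avalanche, the conical pile, and a counterexample.

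\section{Setting of the problem and main result}\label{sec:setting}

We work on the torus $\T^d=\R^d/\mathbb Z^d$, $d\ge1$, and on a time interval $[0,T]$. Spatial integrals and function spaces refer to $\T^d$ unless otherwise stated. We write $(\cdot,\cdot)$, $\|\cdot\|$ and $\dist$ for the scalar product, the norm and the distance of $L^2$. The divergence of a matrix field, taken row by row, is denoted by $\Dv$. The letter $C$ denotes constants that may change from line to line.

\subsection*{The bed and the source}
Fix $k>0$. The set of \emph{stable profiles}
\[
K:=\{\phi\in W^{1,\infty} : |\nabla\phi|\le k\text{ a.e.}\}
\]
is closed and convex in $L^2$, and its bounded subsets are relatively compact. Throughout the paper we assume that
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item the bed $b$ belongs to $K$;
\item all sources are nonnegative and belong to $L^1(0,T;L^2)$.
\end{enumerate}

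\subsection*{The dynamic problem}
The kinetic and the total energy are
\[
\KK^\eps(t):=\frac{\eps^2}{2}\int h|u|^2\d x,\qquad \EE^\eps(t):=\KK^\eps(t)+\frac12\|h(t)+b\|^2 .
\]

\begin{defi}
A pair $(h,u)$ is a \emph{finite energy solution} of \eqref{eq:dyn} if:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h\ge0$, the energy $\EE^\eps$ is bounded, $h$ and $hu$ are weakly continuous on $[0,T]$ with values in $L^2$ and $L^{4/3}$ respectively, and $u\in L^2(0,T;H^1)$ if $\nu>0$;
\item \eqref{eq:dyn} holds in distributions, with $\partial|u|$ replaced by a measurable field $\xi$ such that $|\xi|\le1$ and $\xi=u/|u|$ where $hu\ne0$;
\item for $s=0$ and for a.e.\ $s\in(0,T)$, and for every $t\in[s,T]$,
\begin{equation}\tag{EI$^\eps$}\label{EIeps}
\EE^\eps(t)+k\int_s^t\!\!\int h|u|+\eps\nu\int_s^t\|\nabla u\|^2\le\EE^\eps(s)+\int_s^t(f,h+b).
\end{equation}
\end{enumerate}
\end{defi}

For $d=1$ and $\nu=0$ we also use the function
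\[
\eta(h,v):=hv^4+6h^2v^2+2h^3 .
\]
In the variables $(h,m)=(h,hv)$ it is a convex entropy of the shallow water system, with $\partial_h\eta=6h^2-3v^4$ and $\partial_m\eta=4v^3+12hv$. Since $|b'|\le k$, we have $hv(b'+k\xi)\ge0$. Hence every bounded weak solution which obeys the usual entropy inequalities satisfies
\begin{equation}\label{eq:entropy}
\int\eta(h,\eps u)(t)\le\int\eta(h,\eps u)(0)+6\int_0^t\!\!\int fh^2\qquad\text{for a.e.\ }t .
\end{equation}
We need nothing more, so we call \emph{entropy solution} any finite energy solution satisfying \eqref{eq:entropy}.

\subsection*{The quasistatic problem}
\begin{defi}
A function $w\in W^{1,1}(0,T;L^2)$ is a \emph{solution} of \eqref{eq:stat} if $w(t)\in K$ for every $t$ and, for a.e.\ $t$,
\begin{equation}\label{eq:VI}
(f(t)-\dot w(t),\phi-w(t))\le0\qquad\text{for every }\phi\in K.
\end{equation}
\end{defi}
The distance between two solutions with the same source is nonincreasing, so a solution is determined by $w(0)$.

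\subsection*{Main result}
Let $(h^\eps,u^\eps)$ be finite energy solutions of \eqref{eq:dyn} with viscosities $\nu_\eps$ and sources $f^\eps$, and set $w^\eps:=h^\eps+b$. We always assume that
\begin{equation}\label{eq:data}
\sup_\eps\EE^\eps(0)<+\infty,\qquad f^\eps\to f\quad\text{in }L^1(0,T;L^2).
\end{equation}
We say that the data are \emph{well prepared} if $\KK^\eps(0)\to0$ and $w^\eps(0)\to w_0$ in $L^2$ for some $w_0\in K$. The empty table $w_0=b$ is an example. We consider three alternative situations.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $d=1$, $\nu_\eps=0$, the solutions are entropy solutions, $\int\eta(h^\eps,\eps u^\eps)(0)$ is bounded, and $f^\eps$ is bounded in $L^1(0,T;L^\infty)$.
\item\label{A2} $d\le2$, $0<\nu_\eps\le C$ and $\eps/\nu_\eps\to0$. Moreover, either the data are well prepared or $\liminf_\eps\int h^\eps(0)>0$.
\item\label{A3} $d$ is arbitrary, $\nu_\eps=0$, and no energy escapes to infinite speeds:
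\[
\lim_{L\to+\infty}\ \limsup_{\eps\to0}\ \iint_{\{|\eps u^\eps|>L\}}h^\eps|\eps u^\eps|^2\d x\d t=0 .
\]
\end{enumerate}
Condition \ref{A2} includes a fixed physical viscosity. Condition \ref{A3} holds, for instance, if the physical velocities $\eps u^\eps$ are uniformly bounded.

\begin{thm}\label{thm:main}
Assume \eqref{eq:data} and one of \ref{A1}--\ref{A3}. Then every sequence $\eps\to0$ has a subsequence for which there is a solution $w\ge b$ of \eqref{eq:stat} such that, for every $s\in(0,T)$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $h^\eps(t)+b\to w(t)$ in $L^2$, uniformly on $[s,T]$;
\item\label{b} $\displaystyle k\int_s^t\!\!\int h^\eps|u^\eps|\to\int_s^t(f-\dot w,w)$ for every $t\in[s,T]$;
\item\label{c} $\KK^\eps(t)\to0$, uniformly on $[s,T]$;
\item\label{d} $\displaystyle\eps\nu_\eps\int_s^T\|\nabla u^\eps\|^2\to0$.
\end{enumerate}
If the data are well prepared, then $w(0)=w_0$, the whole family converges, and \ref{a}--\ref{d} hold with $s=0$.

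Conversely, assume \eqref{eq:data}, $\nu_\eps=0$ and well prepared data. If $w^\eps(t)\wto w(t)$ in $L^2$ for every $t$, where $w$ solves \eqref{eq:stat}, then \ref{A3} holds.
\end{thm}

By \eqref{eq:VI}, $(f-\dot w,w)=\max_{\phi\in K}(f-\dot w,\phi)$. This is $k$ times the Monge--Kantorovich distance between the poured and the deposited sand. Thus \ref{b} says that, in the limit, the avalanches transport sand optimally. If the data are not well prepared, there may be an initial collapse, of which $w(0)$ is the outcome.

\section{Existence and bounds for the dynamic problem}\label{sec:dyn}

We first check that the class in \ref{A1} contains a solution for all bounded data. This is an application of the method of DiPerna \cite{DiP}; compare \cite{Gw} for the case without a source.

\begin{prop}\label{prop:exist}
Let $d=1$, $\nu=0$, $\eps>0$, and let $h_0\ge0$, $u_0$ and $f\ge0$ be bounded. Then \eqref{eq:dyn} has a bounded entropy solution with $(h,hu)(0)=(h_0,h_0u_0)$.
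\end{prop}
\begin{proof}
By \eqref{eq:scaling} we may take $\eps=1$. For $\delta\in(0,1)$ choose smooth, uniformly bounded functions $b_\delta\in K$, $f_\delta\ge0$, $h_0^\delta\ge\delta$ and $u_0^\delta$ which converge a.e.\ to the data, with $b_\delta'\to b'$ a.e. Let $\theta_\delta\colon\R\to[0,1]$ be smooth, zero near the origin, and equal to $1$ for $|u|\ge\delta$. Set
\[
\xi_\delta:=\theta_\delta(u)\sgn u-(1-\theta_\delta(u))\,b_\delta'/k .
\]
Then $|\xi_\delta|\le1$, and $b_\delta'+k\xi_\delta=\theta_\delta(u)(b'_\delta+k\sgn u)$ is zero or has the sign of $u$. With $m=hu$, consider
\[
h_t+m_x=\delta h_{xx}+f_\delta,\qquad m_t+\Big(\frac{m^2}{h}+\frac{h^2}2\Big)_x=\delta m_{xx}-h(b_\delta'+k\xi_\delta).
\]
For the homogeneous system the Riemann invariants $2\sqrt h\pm u$ obey the maximum principle. At a maximum point of $Z:=2\sqrt h+|u|$, the source terms contribute to the time derivative at most $f_\delta(\sqrt h-|u|)/h\le3f_\delta/Z$. Hence $\max Z^2$ grows at rate at most $6\|f_\delta\|_\infty$, and $h,u$ are bounded uniformly in $\delta$. The parabolic Harnack inequality for the first equation keeps $h$ away from zero, so the smooth solution is global. It satisfies
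\begin{equation}\label{eq:endelta}
\frac{\mathrm d}{\mathrm dt}\int\frac{hu^2+(h+b_\delta)^2}{2}+k\int\xi_\delta m+\delta\int(hu_x^2+h_x^2+b_\delta'h_x)\le(f_\delta,h+b_\delta),
\end{equation}
and therefore $\delta\iint(hu_x^2+h_x^2)\le C$.

The weak entropies of the system are
\[
\eta_\psi=\frac2\pi\,h\int_{-1}^1\psi(u+2y\sqrt h)\sqrt{1-y^2}\d y,\qquad\psi\in C^2(\R).
\]
The choices $\psi(y)=y^2/2$ and $\psi(y)=y^4$ give $(hu^2+h^2)/2$ and $\eta$. For bounded $(h,u)$, the gradient of $\eta_\psi$ in $(h,m)$ is bounded, and its Hessian is dominated by a multiple of that of $(hu^2+h^2)/2$; see \cite{LPS}. So the entropy production is the sum of $\delta(\eta_\psi)_{xx}$, which tends to zero in $H^{-1}_{\rm loc}$, and of terms bounded in $L^1$. It is also bounded in $W^{-1,\infty}$, hence relatively compact in $H^{-1}_{\rm loc}$ by Murat's lemma. By the theorem of Lions, Perthame and Souganidis \cite{LPS}, a sequence with $(h,u)$ bounded and with this property for all $\psi$ has a subsequence along which $(h,m)$ converges a.e.

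Let $\xi$ be a weak$^*$ limit of $\xi_\delta$. Where the limit momentum is nonzero, $\xi_\delta$ converges a.e.\ to its sign. Thus the limit solves \eqref{eq:dyn}. Since $\xi_\delta m\ge|m|-2\delta h$ and $\delta h_x\to0$ in $L^2$, inequality \eqref{eq:endelta} gives \eqref{EIeps} for a.e.\ $t\ge s$, and then for all $t\ge s$ by weak lower semicontinuity. Finally, the approximations satisfy \eqref{eq:entropy} by the convexity of $\eta$ and the sign of $b_\delta'+k\xi_\delta$, and so does the limit.
\end{proof}

We return to the family of Section~\ref{sec:setting}, and introduce the work done against dry friction,
\[
D^\eps(t):=k\int_0^t\!\!\int h^\eps|u^\eps| .
\]

\begin{lemma}\label{lem:bounds}
Under \eqref{eq:data},
\begin{equation}\label{eq:bounds}
\sup_{[0,T]}\EE^\eps+D^\eps(T)+\eps\nu_\eps\int_0^T\|\nabla u^\eps\|^2\le C .
\end{equation}
Moreover, for every $\phi\in K$ and $0\le s\le t\le T$,
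\begin{equation}\label{eq:length}
\Big|(w^\eps(t)-w^\eps(s),\phi)-\int_s^t(f^\eps,\phi)\Big|\le D^\eps(t)-D^\eps(s).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{EIeps}, the number $S=\sup\EE^\eps$ satisfies $S\le\EE^\eps(0)+\sqrt{2S}\int_0^T\|f^\eps\|$. This bounds $S$, and then \eqref{EIeps} bounds the other terms. For \eqref{eq:length}, test the continuity equation with a mollification of $\phi$.
\end{proof}

Next we show that the kinetic energy vanishes on average.

\begin{prop}\label{prop:kinetic}
Assume \eqref{eq:data} and one of \ref{A1}--\ref{A3}. Then $\int_0^T\KK^\eps\to0$. In case \ref{A2} there is moreover $t_0\in[0,T]$ such that $\|h^\eps(t)\|\to0$ for $0<t<t_0$, and
\begin{equation}\label{eq:H1}
\int_{t_1}^T\|\eps u^\eps\|_{H^1}^2\to0\qquad\text{for every }t_1\in(t_0,T).
\end{equation}
\end{prop}
\begin{proof}
Write $h=h^\eps$ and $v=\eps u^\eps$. By \eqref{eq:bounds} we have $\iint h|v|\le C\eps$, so
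\[
\iint h|v|^2\le CL\eps+\iint_{\{|v|>L\}}h|v|^2 .
\]
This settles case \ref{A3}. In case \ref{A1}, inequality \eqref{eq:entropy} gives $\int hv^4\le C$ for a.e.\ $t$. The last integral is then at most $C/L^2$, and \ref{A3} holds.

Consider \ref{A2}. If $\liminf\int h^\eps(0)>0$, put $t_0=0$. Otherwise the data are well prepared with $w_0=b$, and we let $t_0$ be the largest time such that $f=0$ a.e.\ on $(0,t_0)$. For $t<t_0$ the mass $\int h(t)$ tends to zero, and \eqref{EIeps} gives $\limsup\EE^\eps(t)\le\frac12\|b\|^2$. Hence $\KK^\eps(t)+\frac12\|h(t)\|^2\to0$.

In both cases the mass is bounded below on $[t_1,T]$ for small $\eps$. The spatial mean $\bar v$ satisfies $|\bar v|\int h\le\int h|v|+\|h\|\,\|v-\bar v\|$, and $\int h|v|\le C$. By Poincar\'e's inequality,
\[
\int_{t_1}^T\|v\|_{H^1}^2\le C\int_0^T\Big(\|\nabla v\|^2+\int h|v|\Big)\le C\Big(\frac{\eps}{\nu_\eps}+\eps\Big),
\]
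which proves \eqref{eq:H1}. Since $\KK^\eps\le\|h\|\,\|v\|_{L^4}^2\le C\|v\|^2_{H^1}$ and $\KK^\eps\le C$, the first claim follows as well.
\end{proof}

\section{Positive tensors and stability of slow layers}\label{sec:stab}

In this section we use the physical time $\tau$. We need two facts about fields of symmetric positive semidefinite $N\times N$ matrices, $N\ge2$. The first is Serre's inequality.

\begin{thm}[\cite{Se1,Se2}]\label{thm:serre}
Let $A\ge0$ be a compactly supported symmetric matrix field on $\R^N$, with $A$ and $\Dv A$ in $L^1$. Then
\[
\int_{\R^N}(\det A)^{\frac1{N-1}}\le c_N\,\|\Dv A\|_{L^1}^{\frac N{N-1}} .
\]
\end{thm}

The second is a form of the upper semicontinuity of the determinant studied in \cite{DST,DT,SW}. The Monge--Amp\`ere argument is Serre's. We include it because we need a version with $L^1$ bounds only.

\begin{lemma}\label{lem:MA}
Let $O\subset\R^N$ be open, and let $A_n\ge0$ be symmetric matrix fields with $A_n$ and $\Dv A_n$ bounded in $L^1(O)$. Let $1/c\le g_n\le c$, with $g_n\wto1$ weakly$^*$ in $L^\infty(O)$. Then, for every constant symmetric matrix $\Lambda>0$ and every nonnegative $\chi\in C^\infty_c(O)$,
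\[
\limsup_{n\to+\infty}\int_O\chi\Big(N\big(g_n\det\Lambda\,\det A_n\big)^{1/N}-\Lambda:A_n\Big)\le0 .
\]
\end{lemma}
\begin{proof}
By a partition of unity and a translation, we may assume that $\chi$ is supported in an ellipsoid $B=\{\varphi<0\}\Subset O$, where $\varphi(z)=\frac12(\Lambda z\cdot z-\rho^2)$. Since $(\det A_n)^{1/N}\in L^1$, dominated convergence lets us assume that each $g_n$ is smooth on $\overline B$. By \cite{CNS} there is a smooth convex $\varphi_n$ with
\[
\det D^2\varphi_n=g_n\det\Lambda\quad\text{in }B,\qquad\varphi_n=0\quad\text{on }\partial B .
\]
The comparison principle gives $c^{1/N}\varphi\le\varphi_n\le c^{-1/N}\varphi$. Monge--Amp\`ere measures converge weakly under locally uniform convergence, and Alexandrov solutions of the Dirichlet problem are unique \cite[Chapter 2]{Fig}. Hence $\varphi_n\to\varphi$ locally uniformly. By convexity, $\nabla\varphi_n\to\nabla\varphi$ locally uniformly too.

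The inequality between the arithmetic and geometric means gives
\[
N(\det D^2\varphi_n\det A_n)^{1/N}\le A_n:D^2\varphi_n .
\]
Therefore the integral in the statement is at most
\[
\int_B\chi\,A_n:D^2(\varphi_n-\varphi)=-\int_B(A_n\nabla\chi+\chi\Dv A_n)\cdot\nabla(\varphi_n-\varphi),
\]
which tends to zero.
\end{proof}

We can now prove the central result.

\begin{prop}\label{prop:window}
Let $I=(0,3)$, and let $(h_n,v_n)$, with $h_n\ge0$, solve \eqref{eq:phys} in distributions on $I\times\T^d$, with sources $\sigma_n$, viscosities $\nu_n$ and fields $|\xi_n|\le1$. Assume that $h_n|v_n|^2+h_n^2$ is bounded in $L^\infty(I;L^1)$, that $\sigma_n\to0$ in $L^1(I;L^2)$, and that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{wi} $\nu_n=0$ and $h_n|v_n|^2\to0$ in $L^1(I\times\T^d)$, or
\item\label{wii} $d\le2$, $\nu_n\le C$ and $v_n\to0$ in $L^2(I;H^1)$.
\end{enumerate}
Then $\displaystyle\int_1^2\dist(h_n(\tau)+b,K)^2\d\tau\to0$.
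\end{prop}
\begin{proof}
It suffices to prove the claim along a subsequence.

\emph{Step 1: reduction to strong convergence.} In both cases $h_n|v_n|^2$ and $h_nv_n$ tend to zero in $L^1$. Put $p_n=h_n^2/2$. We may assume that $h_n\wto h$ and $h_n\xi_n\wto h\xi$ weakly$^*$ in $L^\infty(I;L^2)$, with $|\xi|\le1$, and that $p_n\wto P$ in the dual of $L^1(I;C(\T^d))$. The momentum equation becomes
\begin{equation}\label{eq:P}
\nabla P=-h(\nabla b+k\xi).
\end{equation}
In particular $P(\tau)\in H^1$ for a.e.\ $\tau$. By convexity $h\le a:=\sqrt{2P}$, so $|\nabla P|\le2ka$. Differentiating $\sqrt{2P+\delta}$ and letting $\delta\to0$, we see that $a(\tau)$ is $2k$-Lipschitz. As $\int P(\tau)\le C$, the function $a$ is bounded.

Suppose that $h_n\to h$ in $L^2_{\rm loc}(I;L^2)$. Then $h=a$, and \eqref{eq:P} reads $h\nabla(h+b)=-kh\xi$. Thus $|\nabla(h+b)|\le k$ a.e.\ on $\{h>0\}$. On $\{h=0\}$ we have $\nabla(h+b)=\nabla b$ a.e. Hence $h(\tau)+b\in K$ for a.e.\ $\tau$, and the claim follows. It remains to prove the strong convergence.

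\emph{Step 2: case \ref{wi}.} Let $N=d+1$, extend all functions periodically in $x$, and set
\[
A_n:=\begin{pmatrix}h_n&h_nv_n^{\mathsf T}\\ h_nv_n&h_nv_n\otimes v_n+p_n\mathrm I_d\end{pmatrix}\ge0 .
\]
By \eqref{eq:phys}, both $A_n$ and its space-time divergence are locally bounded in $L^1$. Moreover
\[
\det A_n=h_np_n^d=\gamma(h_n)^d,\qquad\text{where }\gamma(y):=\tfrac12y^r,\quad r:=2+\tfrac1d .
\]
Theorem~\ref{thm:serre}, applied to $A_n$ times a cut-off function, shows that $h_n$ is bounded in $L^r_{\rm loc}$. Let $\av{\cdot}$ denote integration in $y$ against a Young measure generated by $h_n$. Since $r>2$, we have $h=\av{y}$, $P=\frac12\av{y^2}$ and $\av{y^r}<+\infty$ a.e.

For $j\in\mathbb N$ put $\gamma_j=\min\{\gamma,j\}$ and
\[
g_n:=\frac{\gamma_j(h_n)+1/j}{\av{\gamma_j}+1/j}.
\]
These functions are bounded above and away from zero, and $g_n\wto1$. Since $d+1=N$,
\[
(g_n\det A_n)^{1/N}\ge\gamma_j(h_n)\,(\av{\gamma_j}+1/j)^{-1/N}.
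\]
Take $\Lambda=\diag(\lambda,1,\dots,1)$ with $\lambda>0$ rational. Because $h_n|v_n|^2\to0$, we have $\Lambda:A_n\wto\lambda h+dP$. Lemma~\ref{lem:MA} then yields
\[
N\lambda^{1/N}\av{\gamma_j}\,(\av{\gamma_j}+1/j)^{-1/N}\le\lambda h+dP\qquad\text{a.e.}
\]
Let $j\to+\infty$. At a.e.\ point we obtain $N\lambda^{1/N}\av{\gamma}^{d/N}\le\lambda h+dP$ for all $\lambda>0$. Where $h>0$ we choose $\lambda=P/h$ and find $\av{\gamma}\le h^{1/d}P$, that is,
\[
\av{y^r}\le\av{y}^{1/d}\av{y^2}.
\]
On the other hand, Jensen's inequality gives $\av{y^2}\le\av{y^r}^{2/r}$ and $\av{y}\le\av{y^r}^{1/r}$, and the latter is strict unless the measure is a Dirac mass. As $2+1/d=r$, the Young measure is a Dirac mass where $h>0$. This is obviously true also where $h=0$. So $h_n\to h$ in measure, and the $L^r_{\rm loc}$ bound gives convergence in $L^2_{\rm loc}$.

\emph{Step 3: case \ref{wii}.} Here we use the test function of Lions \cite{Lions}, as in the study of large times in \cite{FP}. Let $\beta(y)=y/(1+y)$ and $\beta_n=\beta(h_n)$. We may assume that $\beta_n\wto\bar\beta$ weakly$^*$ in $L^\infty$. Since $h_n\in L^2(I;L^2)$ and $v_n\in L^2(I;H^1)$, the continuity equation can be renormalized \cite{DL}. As $\beta-y\beta'=\beta^2$, this gives
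\begin{equation}\label{eq:renorm}
\partial_\tau\beta_n=-\dv(\beta_nv_n)+\beta_n^2\dv v_n+\beta'(h_n)\sigma_n .
\end{equation}
Hence the means $\mu_n(\tau)=\int\beta_n$ converge uniformly, along a subsequence, to a constant $\mu$.

The fields $\Psi_n:=\nabla\Delta^{-1}(\beta_n-\mu_n)$ are bounded in $L^\infty(I;W^{1,4})$, hence uniformly bounded. By \eqref{eq:renorm}, $\partial_\tau\Psi_n\to0$ in $L^1(I;L^4)$. By the Aubin--Lions lemma, $\Psi_n$ converges in $L^2(I;L^2)$ to a field $\Psi$ with $\dv\Psi=\bar\beta-\mu$.

Let $\chi\in C_c^\infty(I)$ be nonnegative, and test the momentum equation with $\chi\Psi_n$. This is allowed after mollification, because $\dv\Psi_n$ is bounded. We know that $h_nv_n$ is bounded in $L^\infty(I;L^{4/3})$ and tends to zero in $L^1$. We also have
\[
\|h_nv_n\otimes v_n\|_{L^{4/3}}\le\|h_n\|\,\|v_n\|^2_{L^8}\to0\quad\text{in }L^1(I),
\]
and $\nu_n\nabla v_n\to0$ in $L^2$. So the inertial and viscous terms vanish in the limit, and by \eqref{eq:P}
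\[
\lim_n\iint\chi\,p_n(\beta_n-\mu_n)=\iint\chi\,h(\nabla b+k\xi)\cdot\Psi=\iint\chi\,P(\bar\beta-\mu).
\]
Thus $\iint\chi p_n\beta_n\to\iint\chi P\bar\beta$. Since $\beta(a)$ is bounded and continuous in $x$, we deduce that
\[
\iint\chi\,(p_n-P)\big(\beta_n-\beta(a)\big)\to0 .
\]
The integrand is $\chi$ times
\[
\frac{(h_n-a)^2(h_n+a)}{2(1+h_n)(1+a)}\ge\frac1C\,\frac{|h_n-a|^3}{1+|h_n-a|},
\]
where we used that $a$ is bounded. For $z\ge0$ and $\delta>0$ we have $z^2\le\delta^2+(1+\delta^{-1})z^3/(1+z)$. Therefore $h_n\to a$ in $L^2_{\rm loc}(I;L^2)$, and $a=h$.
\end{proof}

\section{Energetic characterization of the quasistatic problem}\label{sec:energetic}

The next proposition adapts to \eqref{eq:stat} the mechanism of \cite[Sections 5 and 6]{GR}. A stable evolution which satisfies an energy inequality is continuous for positive times and satisfies the energy balance.

\begin{prop}\label{prop:energetic}
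Let $w\colon[0,T]\to L^2$ be bounded and measurable, let $D\colon[0,T]\to\R$ be nondecreasing, and let $G\subseteq[0,T]$ have full measure. Assume that:
\begin{enumerate}[label=\textup{(S)}]
\item\label{S} $w(s)\in K$ for every $s\in G$;
\end{enumerate}
\begin{enumerate}[label=\textup{(D)}]
\item\label{D} $\int_s^t(f,\phi)-(w(t)-w(s),\phi)\le D(t)-D(s)$ for every $\phi\in K$ and $s\le t$;
\end{enumerate}
\begin{enumerate}[label=\textup{(EI)}]
\item\label{EI} $\frac12\|w(t)\|^2+D(t)-D(s)\le\frac12\|w(s)\|^2+\int_s^t(f,w)$ for every $s\in G$ and $t\ge s$.
\end{enumerate}
Then $w$ coincides on $(0,T]$ with a solution of \eqref{eq:stat}, and
\begin{equation}\label{eq:EB}
D(t)-D(s)=\int_s^t(f-\dot w,w)\qquad\text{for every }0<s\le t\le T.
\end{equation}
If $0\in G$, both conclusions hold on $[0,T]$.
\end{prop}
\begin{proof}
Combining \ref{D} and \ref{EI}, we get for $s\in G$, $t\ge s$ and $\phi\in K$
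\begin{equation}\label{eq:EVI}
\tfrac12\|w(t)-\phi\|^2\le\tfrac12\|w(s)-\phi\|^2+\int_s^t(f,w-\phi).
\end{equation}
By \ref{S} we may take $\phi=w(s)$. Then $M=\sup_{[s,t]}\|w-w(s)\|$ satisfies $\frac12M^2\le M\int_s^t\|f\|$, whence
\[
\|w(t)-w(s)\|\le2\int_s^t\|f\| .
\]
Approximating from the left by points of $G$, we extend this bound to all $s>0$. So $w$ coincides on $(0,T]$ with an absolutely continuous function on $[0,T]$, which takes values in the closed set $K$. Let $s\in G$ be a differentiability point of $w$ and a Lebesgue point of $f$. Dividing \eqref{eq:EVI} by $t-s$ and letting $t\searrow s$ gives \eqref{eq:VI} at $s$.

Now take a partition $s=t_0<\dots<t_n=t$, use \ref{D} on $[t_{i-1},t_i]$ with $\phi=w(t_{i-1})$, and sum over $i$. Refining the partition we obtain
\begin{equation}\label{eq:lower}
D(t)-D(s)\ge\int_s^t(f-\dot w,w).
\end{equation}
For $s\in G$ the opposite inequality is \ref{EI}. Subtracting two such identities gives \eqref{eq:EB} for all $s>0$. If $0\in G$, the whole argument applies to $s=0$ as well.
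\end{proof}

\section{Quasistatic limit}\label{sec:limit}

We first transfer Proposition~\ref{prop:window} to the slow time scale.

\begin{prop}\label{prop:stable}
Assume \eqref{eq:data} and one of \ref{A1}--\ref{A3}. Then
\[
\int_0^T\dist(w^\eps(t),K)^2\d t\to0 .
\]
\end{prop}
\begin{proof}
Since $b\in K$, the integrand is at most $\|h^\eps(t)\|^2\le C$. In the inviscid cases put $t_1=0$ and $\omega^\eps=\eps\|f^\eps\|+\KK^\eps$. In case \ref{A2} the integrand tends to zero on $(0,t_0)$, so it suffices to work on $(t_1,T)$ with $t_1>t_0$; here we put $\omega^\eps=\eps\|f^\eps\|+\|\eps u^\eps\|_{H^1}^2$. In all cases $\int_{t_1}^T\omega^\eps\to0$ by Proposition~\ref{prop:kinetic}.

Let $s_j=t_1+j\eps$. After the change of variables \eqref{eq:scaling}, each interval $(s_j,s_{j+3})\subset(t_1,T)$ has length $3$. Arguing by contradiction, Proposition~\ref{prop:window} shows that for every $\delta>0$ there is $\theta>0$, independent of $\eps$ and $j$, such that
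\[
\int_{s_j}^{s_{j+3}}\omega^\eps\le\theta\eps\quad\Longrightarrow\quad\int_{s_{j+1}}^{s_{j+2}}\dist(w^\eps,K)^2\le\delta\eps .
\]
The condition on the left fails for at most $3(\theta\eps)^{-1}\int_{t_1}^T\omega^\eps$ indices, and each of them contributes at most $C\eps$. Hence
\[
\int_{t_1}^T\dist(w^\eps,K)^2\le\delta T+C\eps+\frac C\theta\int_{t_1}^T\omega^\eps .
\]
We conclude by letting $\eps\to0$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Compactness.} By Lemma~\ref{lem:bounds}, the functions $D^\eps$ are monotone and bounded. For each smooth $\phi$, the functions $t\mapsto(w^\eps(t),\phi)$ are bounded in $BV$. Helly's theorem and a diagonal argument give a subsequence such that
\[
D^\eps(t)\to D(t),\qquad w^\eps(t)\wto w(t)\ \text{ in }L^2,\qquad\text{for every }t\in[0,T].
\]
Clearly $w\ge b$. By dominated convergence, $(f^\eps,w^\eps)\to(f,w)$ in $L^1(0,T)$.

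Let $G$ be the set of times $s$ from which \eqref{EIeps} holds for all members of the subsequence, and at which
\[
\KK^\eps(s)+\dist(w^\eps(s),K)\to0 .
\]
By Propositions~\ref{prop:kinetic} and \ref{prop:stable}, $G$ has full measure after a further extraction. If the data are well prepared, then $0\in G$.

\emph{Identification of the limit.} Bounded subsets of $K$ are relatively compact. Therefore, for $s\in G$, the convergence $w^\eps(s)\to w(s)$ is strong, $w(s)\in K$, and $\EE^\eps(s)\to\frac12\|w(s)\|^2$. This gives \ref{S}. Passing to the limit in \eqref{eq:length} gives \ref{D}. Passing to the limit in \eqref{EIeps}, with weak lower semicontinuity at time $t$, gives \ref{EI}.

By Proposition~\ref{prop:energetic}, $w$ solves \eqref{eq:stat} once $w(0)$ is replaced by its right limit, and \eqref{eq:EB} proves \ref{b}. If the data are well prepared, then $w(0)=w_0$ and $s=0$ is allowed.

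\emph{Uniform convergence.} Let $s\in G$. On $[s,T]$ the monotone functions $D^\eps$ converge to the continuous function $D$, hence uniformly. Let $t_\eps\to t$ in $[s,T]$. Then \eqref{eq:length} shows that $w^\eps(t_\eps)\wto w(t)$. By \eqref{EIeps} and \eqref{eq:EB},
\begin{multline*}
\limsup_{\eps\to0}\Big(\KK^\eps(t_\eps)+\tfrac12\|w^\eps(t_\eps)\|^2+\eps\nu_\eps\int_s^{t_\eps}\|\nabla u^\eps\|^2\Big)\\
\le\tfrac12\|w(s)\|^2+\int_s^t(f,w)-D(t)+D(s)=\tfrac12\|w(t)\|^2 .
\end{multline*}
Since $\|w(t)\|\le\liminf\|w^\eps(t_\eps)\|$, the first and third terms on the left tend to zero, and $w^\eps(t_\eps)\to w(t)$ strongly. As $t_\eps$ is arbitrary and $G$ contains arbitrarily small times, \ref{a}, \ref{c} and \ref{d} follow. For well prepared data the limit is unique, so the whole family converges.

\emph{The converse.} Take any subsequence along which $D^\eps\to D$ pointwise. By \eqref{eq:length} the pair $(w,D)$ satisfies \ref{D}. Since $w$ solves \eqref{eq:stat}, the argument for \eqref{eq:lower} applies with $s=0$. Then \eqref{EIeps} gives $\limsup\EE^\eps(t)\le\frac12\|w(t)\|^2$, so $\KK^\eps(t)\to0$ for every $t$. By dominated convergence $\int_0^T\KK^\eps\to0$, which implies \ref{A3}.
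\end{proof}

\section{Applications and examples}\label{sec:examples}

\subsection{The deposit of an avalanche}
Without a source, the quasistatic limit describes the behaviour of a single solution for large times.

\begin{cor}
Let $(h,v)$ be a finite energy solution of \eqref{eq:phys} on $[0,+\infty)$, with $\sigma=0$ and positive mass. Assume one of the following:
\begin{itemize}
\item $d=1$, $\nu=0$, and $(h,v)$ is an entropy solution with bounded initial data;
\item $d\le2$ and $\nu>0$;
\item $\nu=0$ and $v$ is bounded.
\end{itemize}
Then, as $\tau\to+\infty$, the kinetic energy tends to zero and $h(\tau)$ converges in $L^2$ to a function $h_\infty$ with $|\nabla(h_\infty+b)|\le k$.
\end{cor}
\begin{proof}
The energy inequality gives $\int_0^{\infty}\!\int h|v|<+\infty$. Hence, by \eqref{eq:length}, $h(\tau)$ converges weakly in $L^2$ to some $h_\infty$. The rescaled solutions $h^\eps(t)=h(t/\eps)$, $u^\eps(t)=v(t/\eps)/\eps$ satisfy \eqref{eq:data} and, respectively, \ref{A1}, \ref{A2} or \ref{A3}. Apply Theorem~\ref{thm:main} at $t=T=1$ along an arbitrary sequence $\eps\to0$.
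\end{proof}

\subsection{The conical pile}
If the limit has a Lipschitz velocity field, condition \ref{A3} holds automatically for well prepared data, and there is a rate of convergence. The proof uses a relative energy, as in \cite{LT}. To handle the foot of the pile we continue its surface below the table. We write $\Phi^\pm=\max\{\pm\Phi,0\}$.

\begin{prop}\label{prop:rate}
Let $b=0$, $\nu_\eps=0$ and $f^\eps=f$, and assume \eqref{eq:data}. Suppose that a function $\Phi$ and a vector field $V$, both Lipschitz on $[0,T]\times\T^d$, satisfy a.e.
\[
|\nabla\Phi|\le k,\qquad V\cdot\nabla\Phi=-k|V|,\qquad f\Phi^-=0,\qquad|\varrho|\le C\Phi^-,
\]
where $H:=\Phi^+$ and $\varrho:=\partial_t\Phi+V\cdot\nabla\Phi+H\dv V-f$. Then $H$ solves \eqref{eq:stat}. Moreover, for any finite energy solutions, the quantity
\[
\RR^\eps:=\KK^\eps+\tfrac12\|h^\eps-H\|^2+\int h^\eps\Phi^-
\]
satisfies $\RR^\eps(t)\le C(\RR^\eps(0)+\eps^2)$ on $[0,T]$.
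\end{prop}
\begin{proof}
The assumptions give $\partial_tH+\dv(HV)=f$. Hence, for $\phi\in K$,
\[
(f-\partial_tH,\phi-H)=-\int H\big(V\cdot\nabla\phi+k|V|\big)\le0 ,
\]
and $H$ solves \eqref{eq:stat}.

We drop the index $\eps$ from $h$ and $u$. Note that $\RR^\eps=\EE^\eps-(h,\Phi)+\frac12\|H\|^2$. We combine \eqref{EIeps} with the continuity equation tested with $\Phi$. Using $k|u|+u\cdot\nabla\Phi\ge0$ and $f\Phi=fH$, and then $\varrho H=0$ and an integration by parts, we find
\begin{align*}
\RR^\eps(t)-\RR^\eps(0)&\le\int_0^t(f-\partial_t\Phi,h-H)\\
&=\int_0^t\!\!\int\Big(-kh|V|+\Big(hH-\frac{H^2}2\Big)\dv V-\varrho h\Big).
\end{align*}
Testing the momentum equation with $V$ gives
\[
-k\int_0^t\!\!\int h|V|\le\eps^2\Big[\int hu\cdot V\Big]_0^t-\int_0^t\!\!\int\Big(\eps^2hu\cdot\partial_tV+\eps^2hu\otimes u:\nabla V+\frac{h^2}2\dv V\Big).
\]
In the sum, the terms containing $\dv V$ add up to $-\frac12(h-H)^2\dv V$. Since the mass is bounded, $\eps^2\int h|u|\le\delta\KK^\eps+C_\delta\eps^2$ for every $\delta>0$. Choosing $\delta$ small we obtain
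\[
\RR^\eps(t)\le C\Big(\RR^\eps(0)+\eps^2+\int_0^t\RR^\eps\Big),
\]
and Gr\"onwall's lemma concludes the proof.
\end{proof}

For example, let $d=2$ and $r=|x|$, and let $f$ be equal to $f_0>0$ on $\{r<r_0\}$ and zero elsewhere. Let $R(t)$ solve $kR^2\dot R=f_0r_0^2$, with $r_0<R(0)$ and $R(T)<r_1<1/2$. Take $\Phi=k(R-\min\{r,r_1\})$ and $V=\chi(r)\bar V\,x/r$, where
\[
\bar V=\frac{(f_0-k\dot R)\,r}{2k(R-r)}\quad\text{for }r\le r_0,\qquad\bar V=\frac{\dot R\,(R+r)}{2r}\quad\text{for }r\ge r_0 ,
\]
and $\chi\ge0$ is a smooth cut-off function equal to $1$ on $[0,R(T)]$ and to $0$ for $r\ge r_1$. The two expressions agree at $r=r_0$, and $V$ is Lipschitz. A direct computation gives $\varrho=0$ for $r<R$. For $r>R$ we have $\varrho=k(\dot R-\chi\bar V)$, which is Lipschitz and vanishes at $r=R$, so $|\varrho|\le C\Phi^-$. Therefore every inviscid finite energy solution starting at rest from the cone $k(R(0)-r)^+$ stays within $C\eps$ of the growing cone $k(R(t)-r)^+$ in $L^2$.

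\subsection{A crater held up by a ring current}
We finally show that \ref{A3} cannot be dropped from the first part of Theorem~\ref{thm:main}, even for piecewise smooth solutions.

\begin{prop}
Let $d=2$, $b=0$ and $\nu_\eps=0$. There are finite energy solutions satisfying \eqref{eq:data} with $f=0$, such that $h^\eps(t)$ converges in $L^2$, uniformly on $[0,T]$, to the function equal to $2^{-1/3}$ on $\{|x|<1/4\}$ and to $1$ elsewhere.
\end{prop}
\begin{proof}
We use physical time and polar coordinates $(r,\vartheta)$. Put $r_0=1/4$, $J=[r_0,r_0+\eps^4]$ and $M_0=\eps^{-2}(r_0/6)^{1/2}$. Let $M(\tau,\cdot)\in C(J)$ solve
\[
\partial_\tau M=-kh,\qquad M(0)=M_0,\qquad h(\tau,r):=\Big(1-3\int_{J\cap(r,\infty)}\frac{M(\tau,s)^2}{s}\d s\Big)^{1/3}.
\]
As long as $0\le M\le M_0$, we have $2^{-1/3}\le h\le1$, and $h$ depends on $M$ in a Lipschitz way. So, for small $\eps$, the solution exists up to $\tau=T/\eps$, and $M_0-kT/\eps\le M\le M_0$.

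Set $hv=Me_\vartheta$ and $\xi=e_\vartheta$ for $r\in J$, and $v=\xi=0$ elsewhere. Define the source by
\[
\sigma:=\partial_\tau h=\frac{2k}{h^2}\int_{J\cap(r,\infty)}\frac{Mh}{s}\d s,\qquad\text{so that}\qquad0\le\sigma\le C\eps^2 .
\]
Since $v$ is tangent to the circles across which it jumps, $\dv(hv)=0$ in distributions. For the same reason, $\Dv(hv\otimes v)$ equals $-M^2e_r/(hr)$ in the annulus and has no singular part. This term cancels $\nabla h^2/2$, because $h^2\partial_rh=M^2/r$. The angular component of the momentum equation is $\partial_\tau M=-kh$. Thus \eqref{eq:phys} holds. Moreover, pointwise,
\[
\partial_\tau\frac{h|v|^2+h^2}{2}=-kh|v|+\sigma h-\frac{\sigma|v|^2}2,
\]
which gives the energy inequality.

The initial energy is bounded because $\eps^4M_0^2=r_0/6$, and the rescaled sources $f^\eps=\sigma/\eps$ tend to zero uniformly. Finally, $M/M_0\to1$ uniformly for $\tau\le T/\eps$. Hence $h^3\to1/2$ for $r<r_0$, while $h=1$ for $r>r_0+\eps^4$.
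\end{proof}

The limit has a vertical wall at all times, so it does not solve \eqref{eq:stat}. The current that supports the wall carries energy of order one, but so little momentum that friction cannot stop it on the time scale of the pouring.

\end{document}
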